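\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\proofstep}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1.}\enspace\ignorespaces}
\def\R{\mathcal R}
\def\Z{\mathbb Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{mainA}{Theorem \ref{thm:main}}
\newtheorem*{mainB}{Theorem \ref{thm:lower}}
\newtheorem*{mainC}{Corollary \ref{cor:sharp}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The level at which non-expanding spines detect Levy cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Park proved that the subdivision map of a finite subdivision rule has a Levy cycle if and only if its non-expanding spines are essential at all levels. We show that, when the periodic vertices are marked, one level suffices. This level is $E^{O(1)}\log\log d$, where $E$ is the number of edges of the subdivision complex and $d$ is the degree. The dependence on $d$ is optimal: there are rules with two tiles and no Levy cycle whose spines remain essential up to a level of order $E\log\log d$. In particular no bound depends on the number of tiles alone, which answers a question of Park.
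\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Geometric models of post-critically finite branched coverings of the sphere are obstructed by multicurves. Apart from maps doubly covered by torus endomorphisms, a covering of degree at least two is equivalent to a rational map exactly when it has no Thurston obstruction \cite{DH}, and to an expanding map exactly when it has no Levy cycle \cite{BD}. There are infinitely many multicurves, so these theorems do not say when a search for an obstruction may stop. We study this problem for Levy cycles of subdivision maps.

\proofstep{Levy cycles and non-expanding spines}
Let $\R$ be a finite subdivision rule whose subdivision complex $S_\R$ is a sphere, with vertex set $V$ and $E$ edges. We always assume that the subdivision map $f:\R(S_\R)\to S_\R$ preserves orientation and has degree $d\ge2$. A \emph{set of marked points} is a set $A\subset V$ containing $f(A)$ and the post-critical set $P_f$. A \emph{Levy cycle relative to $A$} is a cyclic sequence of essential simple closed curves in $S^2\setminus A$, each of which has a degree one lift isotopic to the next.

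A \emph{band} is a tile with two distinct sides. The bands are the vertices of a directed graph, with an arrow from a band to the type of each of its level-$1$ subbands. A level-$n$ subband determines a path in this graph, and is \emph{recurrent} if that path stays in one strongly connected component containing a cycle. Park's \emph{non-expanding spine} $N^n$ is a train-track that carries precisely the curves running through a chain of recurrent level-$n$ subbands \cite[\S6]{Par}. It is \emph{essential relative to $A$} if it carries a closed curve that is neither trivial in $S^2\setminus A$ nor homotopic to a power of a loop around a Julia point of $A$. Here a point is \emph{Fatou} if its orbit meets a periodic critical point, and \emph{Julia} otherwise.

The main theorem of \cite{Par} states that, if $f$ is not doubly covered by a torus endomorphism, it has a Levy cycle if and only if $N^n$ is essential for every $n$. The proof rests on the contraction theorem of Bartholdi and Dudko \cite{BD} and gives no bound on $n$. Park asked whether it suffices to check the levels up to a function of the number of tiles \cite[\S1]{Par}.

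\proofstep{Earlier bounds}
Obstructions can be decided by exhaustive search \cite{BBY,BD}. Better procedures exist for topological polynomials \cite{BLMW} and nearly Euclidean Thurston maps \cite{FPP3}. For subdivision rules, Floyd, Parry and Pilgrim showed that combinatorial expansion can be checked at level $kl^2$, where there are $k$ tiles with at most $l$ sides \cite[\S3]{FPP1}. That local condition excludes Levy cycles, but is not necessary for their absence. Park showed that level $0$ suffices when edges subdivide at a polynomial rate, and gave rules of degree $6$, with more and more tiles, that require arbitrarily high levels \cite[\S8, \S9.3]{Par}. We know of no earlier explicit bound for general rules.

\proofstep{A single spine suffices}
Logarithms are to base $2$.

\begin{mainA}
There is an absolute constant $C$ with the following property. Let $A$ be a set of marked points containing every periodic vertex, for example $A=V$, and let $U=\lceil(2E)^C\log\log(4d)\rceil$. Then the following are equivalent.
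\begin{enumerate}
\item $f$ has a Levy cycle relative to $A$.
\item $N^n$ is essential relative to $A$ for every $n\ge0$.
\item $N^U$ is essential relative to $A$.
\end{enumerate}
\end{mainA}

The proof does not use \cite{BD}, and maps covered by torus endomorphisms are allowed. For a fixed subdivision complex, the theorem reduces the detection of Levy cycles to the inspection of one graph of size $d^{O(\log\log d)}$. Sufficiently high iterates of Levy-free maps not covered by torus endomorphisms are isotopic to subdivision maps \cite{FPP2}, so the class of maps is a broad one.

\proofstep{Sharpness}
The double logarithm cannot be improved.

\begin{mainB}
There is an absolute constant $C$ such that for all $k,n\ge1$ there is a finite subdivision rule with two tiles, $8k$ edges, $V=P_f$ and degree at most $k^3\exp(C^n)$, which has no Levy cycle although $N^{kn}$ is essential.
\end{mainB}

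Taking $k=1$ answers Park's question negatively, the tiles being those of $S_\R$. No bound exists even when $S_\R$ is fixed. Let $U(E,d)$ be the least level that decides the existence of a Levy cycle relative to $V$ for all rules with at most $E$ edges and degree at most $d$.

\begin{mainC}
There are absolute constants $c,C>0$ such that, for $E\ge8$ and $d\ge E^C$,
\[
cE\log\log d\le U(E,d)\le(2E)^C\log\log d .
\]
\end{mainC}

Two points remain open. We do not determine the exponent of $E$. Also, Park's qualitative theorem allows unmarked periodic vertices, and our upper bound does not.

\begin{quest}
Is $U(E,d)=O(E\log\log (4d))$? Does Theorem \ref{thm:main} hold for every set of marked points?
\end{quest}

\proofstep{Outline}
Suppose there is no Levy cycle. In Section \ref{sec:growth} we show that the length of the shortest non-expanded closed curve doubles every $E^{O(1)}$ levels. In Section \ref{sec:spiral} we find a spiral that an iterate of $f$ slides along itself. A curve crossing $\theta$ strands of the spiral must cross them at almost disjoint places, so its image has a crossing that is shorter by a factor $\sqrt\theta$. Linear algebra shows that this can be repeated only $E^{O(1)}\log\log d$ times. Section \ref{sec:main} combines the two results, and Section \ref{sec:examples} contains the examples.

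\proofstep{Notation}
Let $G$ be the $1$-skeleton of $S_\R$, and put $\Sigma=S^2\setminus V$, $q=2E$ and $\kappa=2q$. The number of vertices, their valences and the numbers of sides of tiles are at most $q$. Implied constants are absolute. We use standard facts on curves and subsurfaces from \cite{FM}.

\section{Non-expanded walks}\label{sec:walks}

Let $\Gamma_n$ be the dual graph of $\R^n(S_\R)$. The map $f:\Gamma_{n}\to\Gamma_{n-1}$ is a covering that preserves the cyclic order at each vertex. A \emph{letter} is one of the $q$ oriented edges of $\Gamma_0$, and a \emph{word} is an edge path in $\Gamma_0$ without backtracking. A \emph{factor} is a consecutive subword. The letters that can follow a given letter are ordered from left to right, as are those that can precede it. We write $c^\infty$ for the bi-infinite repetition of a cyclic word $c$.

\begin{defn}[Walks]
An \emph{$n$-walk} is an edge path $\alpha$ in $\Gamma_n$ that crosses only subedges of $G$, and for which the sequence of level-$0$ edges crossed is a word, the \emph{word of $\alpha$}. For a closed walk this is required cyclically. The $s$-th edge is $\alpha(s)$, and the \emph{tile at $s$} lies between $\alpha(s)$ and $\alpha(s+1)$.
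\end{defn}

These are Park's non-expanded curves, with no requirement of recurrence. An $n$-walk \emph{projects} to an $m$-walk with the same word for each $m\le n$. Its projection to level $1$ does not backtrack and $f(G)\subset G$, so $f\alpha$ is an $(n-1)$-walk. We call $f^i\alpha$, and any projection of it, \emph{row $i$} of $\alpha$. Path lifting gives two facts.

\begin{itemize}
\item[(L1)] The projection of $\alpha$ to level $p$ is determined by the word of $f^p\alpha$ and by its tile at one parameter.
\item[(L2)] If $\alpha$ is a closed $p$-walk and $\beta$ is a closed $n$-walk with the same word as $f^p\alpha$, then there is a closed $(p+n)$-walk that projects to $\alpha$ and is sent to $\beta$ by $f^p$.
\end{itemize}

\begin{defn}[Touching and crossing]
Two $n$-walks $\alpha,\beta$ \emph{touch at $(s,t)$} if their tiles at $s$ and $t$ coincide and both $\alpha(s)\beta(t+1)$ and $\beta(t)\alpha(s+1)$ are walks.

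Two paths $awb$ and $a'wb'$ in $\Gamma_n$ \emph{cross with overlap $w$} if, when they are lifted to the universal cover so as to share $w$, their four end edges are distinct and alternate around $w$. The overlap may be a single vertex, of length $0$. Longer paths cross if some of their factors do. A set of words is \emph{non-crossing} if no member crosses itself or another member.
\end{defn}

Crossings are the linked pairs of Cohen and Lustig \cite{CL}, except that both paths must traverse $w$ in the same direction. Crossings are preserved by $f$. Touchings are preserved by $f$ and by projection. If two walks visit the same tile, then one touches the other or its reverse. They touch if they enter, or leave, that tile by the same letter.

Touchings create closed walks. If $\alpha$ touches itself at $(s,s')$ with $s<s'$, the segment $\alpha(s,s']$ is closed. If $\alpha$ touches $\beta$ at $(s,t)$ and $(s',t')$ with $s<s'$ and $t'<t$, then $\alpha(s,s']\,\beta(t',t]$ is closed. We call such a pair of touchings \emph{inverted}.

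\begin{lem}\label{lem:planar}
\textup{(1)} If two $n$-walks have crossing words $awb$ and $a'wb'$, then they contain subwalks that cross in $\Gamma_n$. The overlap of these subwalks is traversed at the same parameters by both walks, and the walks touch there.

\textup{(2)} If two $n$-walks have the same word and do not touch at equal parameters, one stays to the left of the other. A third walk that passes between them, in the same direction, and touches neither at equal parameters, follows the same word.
\end{lem}
\begin{proof}
In the universal cover of $\Sigma$, the level-$0$ tiles along a word form a disc, and a walk with that word visits each of them once. Two walks can meet only in a common level-$n$ tile. Both statements follow from the Jordan curve theorem.
\end{proof}

The \emph{link} of a vertex is the cyclic word that goes once around it, in either direction. A \emph{run} is a factor of a power of a link. A closed walk is \emph{peripheral} if its word is a power of a link.

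\begin{lem}\label{lem:corner}
If the word of $f^j\alpha$ is a run, so is the word of $\alpha$, and every tile in the projection of $\alpha$ to level $j$ contains a whole corner of a level-$0$ tile. In particular, the rows of a non-peripheral closed walk are non-peripheral.
\end{lem}
\begin{proof}
At each step the level-$j$ projection crosses two consecutive sides of a level-$j$ tile, always turning the same way. These sides lie on different sides of a level-$0$ tile. Hence their common corner is a corner of that tile.
\end{proof}

\begin{lem}\label{lem:stretch}
Let $\alpha$ be a closed walk and $c$ a cyclic word. Consider a maximal stretch, longer than $|c|$, along which the word of $\alpha$ follows $c^\infty$. Either that word crosses $c^\infty$, or $\alpha$ touches itself at some $(s,s+|c|)$ within the stretch.
\end{lem}
\begin{proof}
Suppose the stretch is finite. If the word joins and leaves $c^\infty$ on opposite sides, it crosses $c^\infty$. Otherwise it crosses its own shift by $|c|$, and Lemma \ref{lem:planar}(1) applies. If the stretch is infinite and there is no such touching, the edges $\alpha(j|c|)$ move strictly monotonically along one level-$0$ edge by Lemma \ref{lem:planar}(2). This is impossible.
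\end{proof}

Let $L_n$ be the least length of a non-peripheral closed $n$-walk, or $\infty$ if there is none. It is non-decreasing in $n$. A non-peripheral closed $n$-walk of length $L_n$ is called \emph{shortest}.

\begin{lem}\label{lem:short}
No row of a shortest walk contains a run of more than $\kappa$ letters. Consequently, a closed $k$-walk of length less than $L_k$ contains no segment of more than $\kappa$ edges from such a row or its reverse.
\end{lem}
\begin{proof}
By Lemma \ref{lem:corner} it suffices to treat row $0$. Take a maximal run of more than $\kappa$ letters around a vertex of valence $m\le q$. No word crosses a link, so Lemma \ref{lem:stretch} lets us cut $m$ edges out of the run. The resulting closed walk still has a finite maximal run of more than $m$ letters. It is therefore non-peripheral, a contradiction.
\end{proof}

The next lemma is the usual count of right-special factors. Put $B=5q^4$.

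\begin{lem}\label{lem:complexity}
A non-crossing set of words has at most $B\ell$ factors of length $\ell\ge1$. The same holds for the word of a segment, of length less than $L_k$, in a level-$k$ row of a shortest walk.
\end{lem}
\begin{proof}
Fix letters $a,b,b'$ with $b$ to the left of $b'$. Consider the words $w$ of length $\ell$ ending in $a$ for which $wb$ and $wb'$ are both factors. If $w_0$ is the one arriving from furthest left, then $w_0b'$ crosses $wb$ for every other $w$. In the first case there is thus at most one $w$. In the second, Lemmas \ref{lem:planar} and \ref{lem:short} force each $wb$ to occur within distance $\kappa$ of a fixed occurrence of $w_0b'$, so there are at most $2\kappa+1$. Hence the number of factors grows by at most $q^3(2\kappa+1)\le B$ from length $\ell$ to length $\ell+1$.
\end{proof}

Now let $c_1,\dots,c_j$ be distinct primitive cyclic words such that $\{c_i^\infty\}$ is non-crossing. The positions in these words that carry a given letter can be ordered from left to right by their futures or by their pasts. The two orders agree because there are no crossings. Let $\sigma(s)$ be the right neighbour of the position $s$, when it exists. Call a position \emph{special} if it is the first or second position of the leftmost or rightmost occurrence of some two-letter word.

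\begin{lem}\label{lem:strands}
There are at most $4q^2$ special positions. If $s$ is not special, then $\sigma(s+1)=\sigma(s)+1$, both sides being defined. Every $c_i$ contains a special position, so $j\le4q^2$.
\end{lem}
\begin{proof}
The occurrences of a word $ab$ form an interval among the positions carrying $a$, and also among those carrying $b$, in the same order. This proves the first two statements. If $c_i$ had no special position, $s$ and $\sigma(s)$ would have the same future for $s$ in $c_i$.
\end{proof}

\section{Growth of the shortest closed walks}\label{sec:growth}

In this section and the next, \emph{$f$ has no Levy cycle relative to $V$}.

Let $\Omega\subset\Sigma$ be a subsurface of finite type, each component of which contains a non-peripheral closed curve. Take a compact core of $\Omega$, add the complementary discs that contain no vertex, and discard, one at a time, annuli that are homotopic into other components. Call the result $Y(\Omega)$. Up to isotopy it increases with $\Omega$. At a proper inclusion the triple
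\[
(-\chi,\ -\#\{\text{non-annular components}\},\ \#\{\text{annuli}\})
\]
increases lexicographically. So a strictly increasing chain of such subsurfaces has at most $q^3$ terms.

\begin{lem}\label{lem:identify}
Let $\delta$ be a non-peripheral closed $n$-walk and let $a+q^3\le n$. For some $b$ with $a\le b<a+q^3$, the map $f$ identifies two distinct level-$(n-b)$ tiles visited by rows $a,\dots,b$ of $\delta$.
\end{lem}
\begin{proof}
Let $\Omega_b$ be the union of the open level-$(n-b)$ tiles and edges visited by these rows. Then $\Omega_b\cup f(\Omega_b)\subset\Omega_{b+1}$. Choose $b$ in the stated range with $Y(\Omega_b)=Y(\Omega_{b+1})=Y$, and suppose $f$ identifies no two tiles of $\Omega_b$. Then $f$ is injective on $\Omega_b$. Opening each added disc along an arc to the boundary gives a copy of $Y$ inside $\Omega_b$. The map $f$ embeds this copy in $\Omega_{b+1}$. The embedding is incompressible in $\Sigma$, because null-homotopies lift.

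If $Y$ consists of annuli, each core is a degree one lift of a core, and we obtain a Levy cycle. Otherwise the non-annular part $Y'$ is embedded incompressibly in itself. By Euler characteristic the complement of the image consists of annuli, so the embedding is isotopic to a homeomorphism of $Y'$ and permutes the boundary curves. An essential boundary curve would lie in a Levy cycle. So each boundary curve bounds a disc with one vertex on the side away from $Y'$. These discs lift with degree one, and $d=1$, a contradiction.
\end{proof}

Say that $(s,t)$ is \emph{born at time $a$} for walks $\alpha,\beta$ if $f^a\alpha$ and $f^a\beta$ touch at $(s,t)$, while $f^{a-1}\alpha$ and $f^{a-1}\beta$ have different tiles there. A pair is born at most once. Call a non-peripheral closed $p$-walk $\alpha$, with $p\ge1$, \emph{periodic} if the word of $f^p\alpha$ is a cyclic rotation of the word of $\alpha$.

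\begin{coro}\label{cor:births}
Let $\delta$ be a non-peripheral closed $n$-walk, let $n_0=2q^9T$, and suppose $n\ge n_0+q^3$. There are walks $\alpha,\beta$ of a common level at least $n-q^3$, each a row of $\delta$ or its reverse, with $T$ pairs born at distinct times in $[1,n_0]$. Consequently
\[
n<2q^9(L_n^2+1)+q^3,
\]
and there is no periodic walk.
\end{coro}
\begin{proof}
Apply Lemma \ref{lem:identify} for $a=0,\dots,n_0-1$. Record $b-a$, the two row numbers minus $a$, and whether one row must be reversed for the images to touch. There are at most $2q^9$ possible records, so one occurs $T$ times. This gives $\alpha$ and $\beta$. The pairs are distinct, so $T\le|\delta|^2$. Finally, a periodic walk would make $L_n$ bounded, by (L2).
\end{proof}

\begin{prop}\label{prop:double}
There is $n_1=q^{O(1)}$ such that $L_{n-n_1}\le L_n/2$ whenever $n\ge n_1$ and $L_n<\infty$.
\end{prop}
\begin{proof}
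By Corollary \ref{cor:births}, choose $k_0=q^{O(1)}$ with $L_{k_0}>2\kappa$. Put $K_1=4q^2$ and $J=\kappa+6$. Let $T$ be a sufficiently large fixed power of $q$, and set $n_0=2q^9T$ and $n_1=q^3+n_0+K_1+k_0$. Write $L=L_n$ and suppose $L_{n-n_1}>L/2$.

Apply Corollary \ref{cor:births} to a shortest $n$-walk, and call the $T$ pairs \emph{selected}. Note that $L\ge\sqrt T$. Replace $\alpha,\beta$ by their images under $f^{n_0}$, so that they touch at every selected pair. Let their level be $m+K_1$; then $m-k_0\ge n-n_1$. Put $\hat\alpha=f^{K_1}\alpha$ and $\hat\beta=f^{K_1}\beta$.

\proofstep{Step 1: Ordering the touchings}
Cut $\Z/L$ into at most $20$ intervals of length at most $L/10$. Call a parameter of $\hat\alpha$ or $\hat\beta$ \emph{exceptional} if its level-$(m-k_0)$ tile contains a whole corner of a level-$0$ tile, or has edges on three of its sides. By planarity at most one subtile has edges on three given sides, so there are at most $q+q^3$ such tiles. Two visits to a tile by the same letter within one interval are at distance at most $\kappa$, by Lemma \ref{lem:short}. So there are $q^{O(1)}$ exceptional parameters. Cutting at these as well, we find intervals $I,I'$ without exceptional parameters such that $I\times I'$ contains $T/q^{O(1)}$ selected pairs. Restrict $\hat\alpha$ to $I$ and $\hat\beta$ to $I'$.

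No closed walk is made of one or two segments of these restrictions. Indeed, it would be shorter than $L_m$, hence of length at most $2\kappa$ by Lemma \ref{lem:short}. Its image under $f^{m-k_0}$ would be peripheral, and its parameters would be exceptional by Lemma \ref{lem:corner}. Each visited tile has edges on only two level-$0$ sides, so at a touching both walks use the same two letters. It follows that neither walk touches itself, and that their touchings increase strictly in both coordinates.

\proofstep{Step 2: Periodicity}
Give each passage of the two walks through an edge its own point on that edge, and join consecutive points by arcs meeting at most once. Whenever the two arcs of a touching cross, exchange their continuations. This produces walks $\alpha',\beta'$ that pass through all the touchings in order. Two arcs with the same first letter, or the same last letter, are now disjoint.

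The passages with a given letter are ordered from left to right. Two neighbours remain neighbours when both move one step forward, or both move one step back, unless they take different letters or an end of $\alpha'$ or $\beta'$ intervenes. There are $O(q^3)$ such exceptions, since a triple of letters separates at most one pair in each direction. Apart from $O(1)$ further exceptions due to ends, the two passages entering a touching are neighbours, for a passage between them would enter the same tile. As $T$ is large, there are selected pairs $z_0<\dots<z_J$ such that no passage in the range from $z_0$ to $z_J$ is involved in an exception.

Parametrize $\alpha'$ and $\beta'$ in this range by $[0,S]$ and $[0,S']$, with $\alpha'(0)$ on the left of $\beta'(0)$. Then $\alpha'(s)$ and $\beta'(s)$ are neighbours for $0\le s\le\max(S,S')$, and spell a common word $x$. A touching $(s,t)$ with $\alpha'$ on the left has $t=s$. In the same way, all touchings with $\alpha'$ on the right have one value $\Delta=t-s\ne0$. If there are any, then $\alpha'(s)$ and $\beta'(s+\Delta)$ are neighbours as long as either lies in the range. Since $S'-S\in\{0,\Delta\}$, the word $x$ then has period $|\Delta|$, and we extend it periodically. If there are none, put $\Delta=0$. In both cases, every walk that starts at $z_0$ and switches between $\hat\alpha$ and $\hat\beta$ at touchings in the range spells a prefix of $x$.

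Let $\alpha_i,\beta_i$ be the segments of $\alpha,\beta$ from $z_{i-1}$ to $z_i$. Their lengths are congruent modulo $\Delta$, but are not equal. If they were, their images under $f^{K_1}$ would have the same word and form a null-homotopic loop in $\Sigma$. That loop would lift to a loop under every iterate of $f$, and $z_{i-1},z_i$ would be born at the same time. In particular $\Delta\ne0$.

\proofstep{Step 3: A periodic walk}
Let $e>0$ be the least of the numbers $\bigl||\alpha_i|-|\beta_i|\bigr|$. Let $\xi$ be the concatenation of the longer of $\alpha_i,\beta_i$ for $i=1,\dots,J$. Then $Je\le|\xi|\le L/5$. By (L1), every concatenation of such segments starting at $z_0$ projects at level $K_1$ to a prefix of the projection of $\xi$. So the projection of $\xi$ visits one tile at two parameters $e$ apart. Since $e$ is a period of $x$, it follows from (L1) that this projection winds around a closed $K_1$-walk $w$ of length $e$. The walk $w$ is non-peripheral by Lemma \ref{lem:short}, since $\alpha_1\cdots\alpha_J$ follows it for more than $\kappa$ steps.

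Let $w_i$ be the word of $f^iw$. Suppose $w_i^\infty$ crosses $w_j^\infty$, where possibly $i=j$. The overlap is shorter than $e$, so the crossing factors occur in the parameter ranges $[0,2e]$ and $[4e,6e]$ of $f^i\xi$ and $f^j\xi$. Lemma \ref{lem:planar} gives inverted touchings at level $m$. They yield a closed walk of length at most $12e<L/2$ that contains $2e$ letters of $w_i^\infty$. This walk is non-peripheral, a contradiction.

Thus $w_0^\infty,\dots,w_{K_1}^\infty$ are non-crossing. By Lemma \ref{lem:strands}, two of the $w_i$ have the same primitive root, and so agree up to rotation. This gives a periodic walk, contrary to Corollary \ref{cor:births}.
\end{proof}

\section{Spirals and their crossings}\label{sec:spiral}

The double logarithm comes from the following lemma.

\begin{lem}\label{lem:scales}
Let $\Lambda:\Z^h\to\Z$ be linear, and let $r_1,\dots,r_{J+1}$ be positive integers, $J\ge1$. Suppose that for $j\le J$ there are $v_j\in\Z^h$ and $\tau_j\ge2$ with
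\[
r_j=\Lambda(v_j),\qquad \|v_j\|_1\le\tau_j^3,\qquad r_{j+1}\le r_j/\tau_j .
\]
Then $J\le8h^2(1+\log\log r_1)$.
\end{lem}
\begin{proof}
Group the indices by the value $\tau=2^{2^i}$ with $\tau\le\tau_j<\tau^2$. There are at most $1+\log\log r_1$ groups. List one group in increasing order of $r_j$. Consecutive values have ratio at least $\tau$, and the vectors have norm at most $\tau^6$.

The span of the listed vectors grows at most $h$ times. Suppose $v_j$ lies in the span of its predecessors, and the span last grew at the value $r$. Express $v_j$ in terms of the vectors at which the span grew. By Cramer's rule the coefficients are at most $\tau^{6h}$ in absolute value, so $r_j\le h\tau^{6h}r\le\tau^{7h}r$. Hence $v_j$ comes at most $7h$ places after the last growth. The group therefore has at most $h(7h+1)\le 8h^2$ members.
\end{proof}

\begin{prop}\label{prop:spiral}
There are $K,H=q^{O(1)}$ and $m_0=q^{O(1)}\log\log(4d)$ with the following property. Let $k\ge K$ and $\lambda\ge1$ be integers with $H\lambda\le L_k$ and $L_{k+K}<\infty$. Then there is a cyclic word $c$ such that
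\begin{enumerate}
\item the word of some non-peripheral closed $k$-walk of length $L_{k+K}$ crosses $c^\infty$, and
\item no closed $m_0$-walk of length at most $\lambda$ has a word that crosses $c^\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Put
\begin{gather*}
\mu=8\kappa+4,\qquad \nu=4(q\mu)^2,\qquad D=4B\nu,\qquad \ell=D^6\lambda,\\
K=BD^6+4q^2,\qquad H=40B(K+1)D^6 .
\end{gather*}
Take a shortest $(k+K)$-walk. Consider its rows $0,\dots,K$ at level $k$, on the parameter interval $[0,R)$ with $R=\lfloor L_k/3\rfloor$. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $e+e'$ with periods $e$ and $e'$ has period $\gcd(e,e')$. It implies that crossing words of periods at most $\lambda$ have overlap shorter than $2\lambda$.

\proofstep{Step 1: Two rows agree up to a small shift}
Call $s$ \emph{good} for a row if the factor of length $\ell$ at $s$ occurs again in $[0,R)$ at distance more than $2\ell$. This holds whenever the factor of length $5\ell$ at $s$ occurs twice. Indeed, if those two occurrences are at distance $e\le2\ell$, that factor has period $e$, and some multiple of $e$ lies in $(2\ell,4\ell]$. By Lemma \ref{lem:complexity}, at most $10B\ell$ parameters are not good. So some $s$ is good for all $K+1$ rows. Call the factors of length $\ell$ at $s$ the \emph{windows}.

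The windows are non-crossing. Otherwise their repeated occurrences would give inverted touchings, and hence a closed $k$-walk shorter than $L_k$ with segments longer than $\ell$. This contradicts Lemma \ref{lem:short}.

We claim that there are rows $i<j$, with words $x$ and $y$, an integer $|t|\le\lambda$, and a subinterval $I$ of the window with $|I|\ge\ell/2$, such that
\begin{equation}\label{eq:shift}
y(s)=x(s+t)\qquad(s\in I).
\end{equation}
Each window has $\lambda+1$ occurrences of factors of length $\ell-\lambda$. If two windows share such a factor, the claim holds. If not, Lemma \ref{lem:complexity} shows that these factors are all distinct in at most $BD^6$ windows. Each of the remaining windows, of which there are more than $4q^2$, has a period at most $\lambda$ after $\lambda$ letters are removed from both ends. The corresponding bi-infinite periodic words are non-crossing, since a crossing would be short enough to appear in the windows. By Lemma \ref{lem:strands} two of them coincide up to a shift, which proves the claim.

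Let $p=j-i$, and let $P$ be row $i$ at level $p$. The word of $P$ is $x$, and the word of $f^pP$ is $y$.

\proofstep{Step 2: The word $c$}
By Lemma \ref{lem:complexity}, some word $W_1$ of length $D^5\lambda$ occurs at least $\nu$ times in $x|_I$. We choose a number $\rho$, and a word $W$ of length $D\rho$ that occurs twice in $W_1$, as follows.
\begin{itemize}
\item If $W_1$ has a factor of length $D^3\lambda$ with a period at most $\lambda$, put $\rho=D\lambda$ and let $W$ be a prefix of that factor.
\item Otherwise put $\rho=D^3\lambda$, and obtain $W$ from Lemma \ref{lem:complexity}.
\end{itemize}
Let $cW$ be the factor of $W_1$ from one occurrence of $W$ to the end of the next. In the first case we start from the chosen prefix, so that $|c|\le\lambda$.

The word $W$ occurs exactly once per period of $c^\infty$, so $c$ is primitive. The overlap of a self-crossing of $c^\infty$ cannot contain $W$, so both crossing factors would be factors of $cW$. Hence $c^\infty$ is non-crossing. Moreover,
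\begin{equation}\label{eq:overlap}
\text{a crossing of $c^\infty$ with a word of period at most $\lambda$ has overlap shorter than $\rho$.}
\end{equation}
In the first case this follows from $|c|\le\lambda$. In the second, every factor of $c^\infty$ of length $\rho$ is a factor of $W_1$, and so has no such period.

Apply Lemma \ref{lem:stretch} to row $i$ at level $k$ and to the stretch containing $cW$. A self-touching would give a closed $k$-walk with word $c$. Since $|c|<L_k$, it would be peripheral, and $W$ would be a run, contrary to Lemma \ref{lem:short}. This proves (1).

Fix $\nu$ occurrences of $cW$ in $x|_I$. Removing $\lambda$ parameters from both ends of each leaves $\nu$ intervals, the \emph{cores}, which may overlap. By \eqref{eq:shift}, both $x$ and $y$ follow $c^\infty$ on each core.

\proofstep{Step 3: The cores are almost embedded at level $p$}
We claim that $P$ traverses each oriented edge of $\Gamma_p$ at no more than $\mu$ core parameters.

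Call core parameters $s,s'$ \emph{twins} if $|s-s'|>\kappa$ and $x$ has the same factor on $[s-\lambda,s+\lambda]$ and $[s'-\lambda,s'+\lambda]$. Twins $s<s'$ satisfy $P(s)\ne P(s')$. Otherwise $P[s,s')$ would be closed, and non-peripheral by Lemma \ref{lem:short}. By \eqref{eq:shift} the word of its image under $f^p$ would be a rotation of its own word, contrary to Corollary \ref{cor:births}.

Every core parameter has a twin, because $\nu>2\kappa+1$. Consider the core parameters that traverse a given oriented edge and have a twin traversing an edge to its right. Let $s$ be one of these whose level-$k$ edge is leftmost, and let $s^*$ be such a twin of $s$. At level $k$, any other such parameter $s'$ lies weakly between $s$ and $s^*$. Suppose $s'$ is at distance more than $\kappa$ from both. By Lemma \ref{lem:short}, the level-$k$ strand through $s'$ does not touch the strands through $s$ and $s^*$ at corresponding parameters. By Lemma \ref{lem:planar}(2), $s'$ is then a twin of $s$, which is impossible. So there are at most $4\kappa+2$ such parameters. The same holds with left and right exchanged, and the claim follows.

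In particular, $P$ enters each level-$p$ tile at no more than $q\mu$ core parameters. A core is longer than $\rho$, and $\Gamma_p$ has $qd^p$ oriented edges, so
\begin{equation}\label{eq:rho}
\rho\le\mu qd^K .
\end{equation}

\proofstep{Step 4: Crossings become shorter}
Let $Q$ be an $m$-walk, $m\ge p$, with word $awb$, and put $r=|w|+1$. Suppose that factors of the cores starting at $\Theta$ distinct parameters cross $awb$ with overlap $w$. By Lemma \ref{lem:planar}(1), each of these strands of $P$ crosses $Q$ at level $p$, along some consecutive tiles among the $r$ tiles of $Q$. By Step 3, each tile is used by at most $q\mu$ strands. So one of the crossings uses at most $q\mu r/\Theta$ tiles. Applying $f^p$, we find that the word of the $(m-p)$-walk $f^pQ$ crosses $c^\infty$ with an overlap $w'$ satisfying
\begin{equation}\label{eq:shorten}
|w'|+1\le q\mu r/\Theta .
\end{equation}

Suppose (2) fails for a level $m_0$, and put $J=\lfloor m_0/p\rfloor$. For $0\le j\le J$, let $r_j-1$ be the least length of an overlap in a crossing of $c^\infty$ with the word of an $(m_0-jp)$-walk. By \eqref{eq:overlap} we have $r_0\le\rho$. The following estimates show inductively that all the $r_j$ are defined.

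Each position of $c$ starts a factor of length $\rho+1$ at least $\max(1,D\rho/(2|c|))$ times in each core. So \eqref{eq:shorten} gives $r_1\le 2q\mu|c|/D\le|c|$.

For $j<J$, choose $awb$ realizing $r_j$. Let $X_j$ be the set of positions of $c$ at which $w$ occurs in a factor crossing $awb$ in the same sense as the given one, and let $\theta_j=|X_j|$. Using all the cores, we may take $\Theta\ge\max(\theta_j,\nu)\ge2q\mu\sqrt{\theta_j}$. Hence
\begin{equation}\label{eq:drop}
r_{j+1}\le r_j/(2\sqrt{\theta_j}).
\end{equation}
In particular $r_j\ge2$ for $j<J$, so $w$ is non-empty.

\proofstep{Step 5: The lengths $r_j$ are values of one linear form}
Fix $1\le j<J$ and write $\theta=\theta_j$. By symmetry, assume that the strands in $X_j$ arrive to the right of $a$ and leave to the left of $b$. In the order of Lemma \ref{lem:strands}, $X_j$ is an interval $s,\sigma(s),\dots,\sigma^{\theta-1}(s)$.

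The position $s$ is special. Otherwise its left neighbour is preceded by the same letter. That neighbour is not in $X_j$, so it leaves $w$ to the left before the end of $w$. It then crosses $awb$ with a shorter overlap, contrary to the minimality of $r_j$. The same argument, read backwards, shows that $s'=\sigma^{\theta-1}(s)+|w|-1$ is special. Therefore
\[
r_j\equiv 2+s'-s-\sum_{i=0}^{\theta-2}\bigl(\sigma^{i+1}(s)-\sigma^i(s)\bigr)\pmod{|c|}.
\]
By Lemma \ref{lem:strands}, every difference $\sigma(u)-u$ equals the difference at the first special position at or after $u$. So the differences take at most $4q^2$ values.

Let $\Lambda$ be the linear form whose coefficients are $1$, $|c|$, and representatives in $[0,|c|)$ of the special positions and of these differences. It has at most $h=8q^2+2$ variables. Since $1\le r_j\le|c|$, the congruence gives $r_j=\Lambda(v_j)$ with $\|v_j\|_1\le2\theta+5\le(2\sqrt\theta)^3$. Lemma \ref{lem:scales}, with \eqref{eq:drop} and \eqref{eq:rho}, yields
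\[
J-1\le8h^2\bigl(1+\log\log(\mu qd^K)\bigr).
\]
Since $J\ge\lfloor m_0/K\rfloor$, this fails for a suitable $m_0=q^{O(1)}\log\log(4d)$. This proves (2).
\end{proof}

\section{Levy cycles and a single non-expanding spine}\label{sec:main}

\begin{prop}\label{prop:death}
If $f$ has no Levy cycle relative to $V$, then $L_n=\infty$ for some $n\le q^{O(1)}\log\log(4d)$.
\end{prop}
\begin{proof}
Put $k_i=m_0+K+i(K+n_1\lceil\log H\rceil)$, and suppose $L_{k_i+K}<\infty$ for $i\le q^3+1$. For $i\ge1$, Proposition \ref{prop:double} gives $HL_{k_{i-1}+K}\le L_{k_i}$. Apply Proposition \ref{prop:spiral} with $k=k_i$ and $\lambda=L_{k_{i-1}+K}$. We obtain a cyclic word $c_i$, and a closed walk $\gamma_i$ whose word crosses $c_i^\infty$. For $j<i$, the walk $\gamma_j$ has level at least $m_0$ and length at most $\lambda$. So neither its word nor the reverse of that word crosses $c_i^\infty$.

Thus $c_i$ has positive geometric intersection number with $\gamma_i$, and zero intersection number with $\gamma_1,\dots,\gamma_{i-1}$. It can be homotoped off the subsurface filled by the latter curves, so $\gamma_i$ is not homotopic into that subsurface. These subsurfaces form a strictly increasing chain with $q^3+1$ terms, which is impossible.
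\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $A$ be a set of marked points containing every periodic vertex, and let $U=\lceil(2E)^C\log\log(4d)\rceil$. Then the following are equivalent.
\begin{enumerate}
\item $f$ has a Levy cycle relative to $A$.
\item $N^n$ is essential relative to $A$ for every $n\ge0$.
\item $N^U$ is essential relative to $A$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) is due to Park \cite[\S5]{Par}, and we recall the argument. Pull a curve back along the Levy cycle. Its minimal number of intersections with $G$ does not increase, so two of the pullbacks are isotopic relative to $V$. Put the earlier one in minimal position with $G$. Its lift under the relevant iterate $f^p$ meets $G$ at least as often as it meets $f^{-p}(G)$, and is therefore a periodic walk. After replacing $p$ by a multiple, the rotation is trivial. Then (L2) gives closed walks at all levels, made of recurrent subbands and essential relative to $A$.

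The implication (2)$\Rightarrow$(3) is trivial. Assume (3), and let $\gamma$ be a closed $U$-walk carried by $N^U$ that witnesses it. Put $j=q(q+1)$. Suppose $f^j\gamma$ is peripheral. By Lemma \ref{lem:corner}, $\gamma$ circles a vertex $v$, none of whose corners is subdivided at level $j$. The vertex $v$ must be a Fatou point of $A$. Its orbit reaches a critical cycle within $q$ steps, so the local degree of $f^j$ at $v$ is at least $2^q$. But its valence at level $j$ is at most $q$, a contradiction. Hence $L_{U-j}<\infty$. If $C$ is large, Proposition \ref{prop:death} gives a Levy cycle relative to $V$.

It remains to see that its curves are essential relative to $A$. Suppose one bounds a disc with at most one point of $A$. Pulling this disc back along the cycle gives a sequence of discs, each mapped homeomorphically onto the previous one and containing at most one point of $A$. Two of them are isotopic relative to $V$. So an iterate of $f$ permutes the vertices in one of these discs. There are at least two such vertices, and they are periodic, hence in $A$. This is a contradiction.
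\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Rules with prescribed walks}
Let $G$ be a Jordan curve with an even number $E\ge8$ of edges, numbered cyclically, and let $S$ be the resulting complex with two tiles. A \emph{sketch} is a finite graph $M\subset\Sigma$ without isolated vertices, together with a map $g:M\to\Gamma_0$, such that:
\begin{itemize}
\item the vertices of $M$ lie off $G$, and each edge crosses $G$ exactly once;
\item $g$ sends edges to edges dual to even-numbered edges of $G$;
\item at each vertex, $g$ is injective on edges and preserves their cyclic order.
\end{itemize}
Write $|M|$ for the number of edges. The next construction is in the spirit of the two-tile subdivision rules of \cite{BM}.

\begin{lem}\label{lem:realize}
For every sketch there is a finite subdivision rule on $S$, with $V=P_f$ and degree $O(E^2(|M|+E))$, such that $M\subset\Gamma_1$, $f|_M=g$, and every $1$-walk with at least two edges lies in $M$.
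\end{lem}
\begin{proof}
Thicken each vertex $v$ of $M$ to a disc that meets $G$ in one small interval for each incident edge. The discs at the two ends of an edge share that interval, and the discs are otherwise disjoint. Map the disc of $v$ homeomorphically onto the tile $g(v)$, preserving orientation and sending the intervals to the sides prescribed by $g$. This is possible because those sides are pairwise non-adjacent.

Fix the points of $V$. Map each remaining arc of $G$ to a non-constant edge path of length $O(E)$ with the required endpoints, and let one of these paths backtrack at every vertex of $G$. We now have a plane graph with $O(E(|M|+E))$ edges, mapped edge by edge to $G$, whose faces are Jordan domains.

It remains to fill each face $F$ other than the discs with \emph{cells}, that is, $E$-gons whose boundaries map homeomorphically onto $G$. Fix a vertex $v_*$ of $G$. At each vertex $w$ of $\partial F$ over $v_*$, attach a cell along each of the two incident edges. If those edges have the same image, glue the two cells along their remaining sides at $w$. Otherwise insert a third cell between them. The unfilled part of $F$ is now a disc with no boundary vertex over $v_*$.

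Place a vertex $o$ over $v_*$ inside this disc. Complete each boundary edge $e$ to a cell by two paths from $o$, mapped onto the two arcs of $G$ that join $v_*$ to the ends of the image of $e$. Two paths now reach each boundary vertex. Identify them if they have the same image; otherwise they bound one more cell.

We have used $O(E|\partial F|)$ cells, each with at most one edge in $\partial F$. Map each cell onto the tile for which its boundary map preserves orientation. The result is a branched covering that is homeomorphic on open cells. Only the discs of $M$ can have two edges in $G$. The backtracking points are critical, so $P_f=V$.
\end{proof}

\subsection{A graph on the pillowcase}
Let $O$ be the quotient of $\mathbb R^2$ by the maps $z\mapsto\pm z+2m$, $m\in\Z^2$. The images of the points of $\Z^2$ are four \emph{punctures}. The grid of any basis of $\Z^2$ makes $O$ a union of two squares. Let $\Theta$ be the dual graph of this complex. We use the term sketch here too, with all four edges of $\Theta$ allowed. A closed walk in a sketch is a closed path whose word does not backtrack.

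\begin{lem}\label{lem:pillow}
For each $n\ge1$ there is a sketch $(M,g)$ on $O$, with $|M|\le\exp(C^n)$ for an absolute constant $C$, such that:
\begin{itemize}
\item[(a)] there are closed walks $\gamma_0,\dots,\gamma_n$ in $M$ such that $g(\gamma_j)$ is the word of $\gamma_{j+1}$ for $j<n$;
\item[(b)] no sequence of $n+2$ closed walks in $M$ has this property;
\item[(c)] for any two-letter factors $u,u'$ of the words of $\gamma_0,\dots,\gamma_n$, some path in $M$ has word $u$ and image $u'$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\omega$ be the golden ratio, and use the coordinates $s=x+\omega y$ and $y$ on the plane. The level lines of $s$ are called \emph{leaves}, and ``above'' refers to $y$. Since $\omega$ is badly approximable, there is a constant $C_0$ with two properties. Every rectangle of width $\epsilon$ in $s$ and height $C_0/\epsilon$ in $y$ contains a lattice point. Distinct lattice points satisfy $|\Delta s|(1+|\Delta y|)\ge1/C_0$. We first draw the graph, and choose the grid afterwards.

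A \emph{track} is a piecewise linear graph in $O$ that avoids the punctures and is transverse to the leaves. Its vertices are trivalent, with a \emph{stem} on one side of the leaf and two \emph{branches} on the other. A \emph{finger} on an edge is a segment of a leaf from a point of that edge to a puncture. At each vertex, exactly one branch will carry a finger based at the vertex and pointing away from the other branch. If $\gamma$ is a closed curve in the track that is monotone in $s$, let $g\gamma$ be the curve obtained by pushing $\gamma$ across the puncture at the end of each finger it carries.

\proofstep{Step 1: Tracks $M_0\subset\dots\subset M_n$}
Let $M_0=\gamma_0$ be the image of the line $y=1/2$. Once $M_j$ is drawn, let $\sigma_j\ge1$ bound its slopes $|dy/ds|$. On each edge of $M_j$ not in $M_{j-1}$, and on the circle $M_0$, place a \emph{marker}. This is a pair of fingers longer than $2$, one pointing up and one down, whose base points differ in $s$ by less than $1/\sigma_j$.

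To obtain $M_{j+1}$, draw $g\gamma_j$ transversely to the leaves, replacing each finger by a thin tent that encloses only its puncture. Perturb this curve into general position with respect to itself, to $M_j$ and to the base points of the fingers. At each crossing choose a strand of the new curve, and suppose it passes from above to below as $s$ increases. In a small neighbourhood of the crossing, redraw it so that it merges with the other strand on the leaf of a puncture lying above, and separates from it on the leaf of a puncture lying below. Put the two corresponding fingers on the redrawn strand. The opposite sense of crossing is symmetric. Let $\gamma_{j+1}$ be the resulting curve, and $M_{j+1}=M_j\cup\gamma_{j+1}$. Then $\gamma_{j+1}$ is homotopic to $g\gamma_j$ in the complement of the punctures. No later finger is placed on an old edge, so $g\gamma_j$ never changes.

Say that a stage has \emph{size} at most $Q\ge2$ if it has at most $Q$ segments and fingers, and the coordinates of their endpoints have the form $(a+b\omega)/c$ with integers $a,b,c$ bounded by $Q$. Non-zero numbers of this form have absolute value at least $Q^{-O(1)}$. The tents may therefore have width $Q^{-O(1)}$. General position amounts to the non-vanishing of $Q^{O(1)}$ non-zero polynomials of bounded degree in the perturbed corners, so it can be achieved on a grid of mesh $Q^{-O(1)}$. There are then $Q^{O(1)}$ crossings. They are at distance at least $Q^{-O(1)}$ from one another, from the punctures, and from corners and base points. By the choice of $\omega$, the new fingers and markers can have length $Q^{O(1)}$. So the next stage has size $Q^{O(1)}$, and $M_n$ has size at most $Q_n=\exp(C_1^n)$ for an absolute constant $C_1$.

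\proofstep{Step 2: The grid}
Let $L$ be a large fixed power of $Q_n$. Consecutive Fibonacci vectors give a basis $e_1,e_2$ of $\Z^2$ with
\[
s(e_1),\,s(e_2)\asymp1/L,\qquad -y(e_1)\asymp y(e_2)\asymp L .
\]
Every segment of the track, directed by increasing $s$, has a direction in the open cone spanned by $e_1,e_2$. Write $a$ and $b$ for steps to the next square in the directions $e_1$ and $e_2$.

Near a finger pointing down, the track passes through three of the four squares at the puncture and reads $ba$. Pushing across the puncture replaces $ba$ by $ab$. For a finger pointing up, $ab$ is replaced by $ba$. Since $L$ is large, different fingers occupy disjoint pieces of the track. Move each vertex along its stem into the next square, splitting that part of the stem in two. Both branches now read the same two letters at the finger, and the finger exchanges them on one branch only.

Let the vertices of $M$ be the components of the track minus the grid, and let its edges be the crossings with the grid. Define $g$ by performing the exchanges at all fingers. At a vertex whose branches point forward, $g$ begins with $b$ on the upper branch and with $a$ on the lower one. The other vertices are symmetric under $z\mapsto-z$. So $(M,g)$ is a sketch with $Q_n^{O(1)}$ edges, and (a) holds.

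\proofstep{Step 3: Properties (b) and (c)}
The two branches at a vertex leave its square through the same side. Hence every closed walk in $M$ is monotone in $s$. Its \emph{stage} is the least $j$ such that it lies in $M_j$. A closed walk $\gamma$ of stage $j$ traverses a whole edge of $M_j$ that is not in $M_{j-1}$, and so carries its marker.

A monotone curve with word $g(\gamma)$ must pass above the upper puncture of this marker and below the lower one. Their heights differ by more than $3$, and their $s$-coordinates by less than $1/\sigma_j$. So this curve cannot lie in $M_j$. Stages therefore increase strictly along any sequence as in (a), which proves (b).

Finally, each vertex of $M$ meets only two sides of its square. So for each pair $(u,u')$ in (c) we can add a separate path with two edges, running alongside an occurrence of $u$, and map it to $u'$. This adds boundedly many edges and no closed walk.
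\end{proof}

\subsection{Rules whose spines stay essential}
To gain a factor proportional to $E$ we pass cyclically through several copies, a device used in \cite[\S9.3]{Par}.

\begin{thm}\label{thm:lower}
There is an absolute constant $C$ such that for all $k,n\ge1$ there is a finite subdivision rule with two tiles, $8k$ edges, $V=P_f$ and degree at most $k^3\exp(C^n)$, which has no Levy cycle although $N^{kn}$ is essential.
\end{thm}
\begin{proof}
Divide the $8k$ edges of $G$ into $k$ consecutive blocks of eight. The edges dual to the four even-numbered edges of block $i$ form a copy $\Theta_i$ of $\Theta$. Draw these copies disjointly, each close to its block, and identify a neighbourhood of each with the punctured pillowcase. Form a sketch as follows. For $i<k$, take $\Theta_i$ itself and map it isomorphically to $\Theta_{i+1}$. In the last neighbourhood, take the sketch $M$ of Lemma \ref{lem:pillow} and map it to $\Theta_1$. Lemma \ref{lem:realize} gives a rule with the stated bound on the degree.

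A closed walk of level $k(n+3)$ would have $n+2$ rows, at intervals of $k$, whose level-$1$ projections lie in $M$. This contradicts (b). So there is no Levy cycle, by the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main}.

By (a) and (L2), there is a closed $kn$-walk whose rows spell the word of $\gamma_0$ in $\Theta_1,\dots,\Theta_k$, then the word of $\gamma_1$ in each copy, and so on. By (c), all bands used by these words lie in one strongly connected component of the graph of bands. The walk therefore consists of recurrent subbands, and is carried by $N^{kn}$. It is non-peripheral, because every link crosses an odd-numbered edge.
\end{proof}

\begin{coro}\label{cor:sharp}
There are absolute constants $c,C>0$ such that, for $E\ge8$ and $d\ge E^C$,
\[
cE\log\log d\le U(E,d)\le(2E)^C\log\log d .
\]
\end{coro}
\begin{proof}
The upper bound follows from Theorem \ref{thm:main}. For the lower bound, apply Theorem \ref{thm:lower} with $k=\lfloor E/8\rfloor$, and with the largest $n$ for which the exponential factor in the degree is at most $\sqrt d$. Then $n\asymp\log\log d$, and the spines of this rule are essential at all levels up to $kn$.
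\end{proof}

\end{document}
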